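\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Part}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}

\title{Salem numbers, K3 surfaces, and an explicit even unimodular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayer-Fluckiger and Takada showed that all Salem numbers of degree $4$, $6$, $8$, $12$, $14$, $16$ and $20$ are dynamical degrees of automorphisms of non-projective $K3$ surfaces. We give a short proof that treats these degrees together, and allows the action on the holomorphic $2$-form to be any conjugate of absolute value $1$. It starts from an explicit even unimodular lattice, and needs neither equivariant Witt groups nor any analysis at the prime $2$.
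\end{abstract}

\maketitle

\section{General introduction}

Throughout, $S\in\Z[X]$ is a {\it Salem polynomial} of degree $d=2n\geqslant 4$. This means that $S$ is monic and irreducible, that $S(X)=X^dS(X^{-1})$, and that its roots are a real number $\alpha>1$ (the {\it Salem number}), its inverse, and $d-2$ numbers of absolute value $1$. The letter $\delta$ always denotes one of these $d-2$ roots.

An automorphism $T$ of a complex $K3$ surface $\mathcal X$ acts on $H^2(\mathcal X,\CC)$. We write $\lambda(T)$ for the spectral radius of $T^*$, called the {\it dynamical degree}, and $\omega(T)$ for the eigenvalue of $T^*$ on the line $H^{2,0}(\mathcal X)$. The problem of finding the Salem numbers of the form $\lambda(T)$ goes back to McMullen \cite{Mc1}. We use the following refinement, taken from \cite{B}.

\medskip\noindent
{\bf Definition 1.} The pair $(\alpha,\delta)$ is {\it realizable} if $(\lambda(T),\omega(T))=(\alpha,\delta)$ for some automorphism $T$ of a $K3$ surface.

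\medskip
Such a surface is never projective (see Proposition \ref{criterion}). Our aim is a short proof of the following result. It is due to Bayer-Fluckiger (\cite{B}, Theorem 3), and to Takada (\cite{T1}, Theorem 1.3) when $d=20$.

\begin{main}\label{A}
If $4\leqslant d\leqslant 20$ and $d\equiv 0,4$ or $6 \pmod 8$, then $(\alpha,\delta)$ is realizable for every root $\delta$ of $S$ with $|\delta|=1$.
\end{main}

The proofs in \cite{B} and \cite{T1} rest on a local-global theory for isometries with reducible characteristic polynomial. Local lattices are produced by means of the equivariant Witt groups of Bayer-Fluckiger and Taelman \cite{BT}, with a separate study of the prime $2$. One then defines an obstruction to assembling them, and shows that it vanishes. The same methods underlie the later papers \cite{T2} and \cite{BMS}.

Here we write down a global lattice at the outset. For {\it every} $S$, the ring
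$$\Z[X]/\big((X^2-1)S(X)\big)$$
has an even unimodular form invariant under multiplication by $X$, as one sees from its Gram matrix. So there is no local existence problem, and only the signature has to be corrected. We change an even number of signs at the real places, leaving all the $p$-adic lattices as they are. At most two unwanted positive vectors remain, and we cancel them against vectors of $-E_8$ using Lagrange's four squares theorem. The two substantial results quoted are classical: the existence of elements with prescribed Hilbert symbols (Theorem \ref{hilbert}), and the Torelli theorem together with the surjectivity of the period map (Theorem \ref{torelli}).

The construction also gives three further results of \cite{B}. Parts (a) and (b) below are Theorems 1 and 2 of that paper, the second being based on \cite{BT}; part (c) is proved in its Part III.

\begin{main}\label{Bthm}
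Let $4\leqslant d\leqslant 22$.

{\rm (a)} The realizability of $(\alpha,\delta)$ does not depend on the choice of $\delta$.

{\rm (b)} For $d=22$, the pair $(\alpha,\delta)$ is realizable exactly when $|S(1)|$ and $|S(-1)|$ are squares.

{\rm (c)} For $d=10$ or $18$, it is realizable if $|S(1)|$ or $|S(-1)|$ is not a square.
\end{main}

For the remaining polynomials of degree $10$ and $18$, criteria are given in \cite{B} and \cite{T2}. We do not reprove these, nor the general local-global theory.

Several of the ingredients have precedents. Takada \cite{T1} already works with the polynomial $(X^2-1)S(X)$, obtaining the lattice from the local-global theory. Our explicit form is a variant of the principal lattice of \cite{GM} and \cite{Mc2}, and of the hypergeometric and Bezoutian forms of \cite{BH} and \cite{JR}; Iwasaki and Takada \cite{IT} applied hypergeometric lattices to $K3$ surfaces. Class field theory is used to prescribe signs in \cite{GM}, \cite{BT} and \cite{B}. Reduction along an isotropic subspace is a standard operation. So is the correction of an isometry by an element of the Weyl group, for which see \cite{IT}. What we add is the observation that, starting from the explicit lattice, these operations suffice.

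There are three parts. Part I constructs the lattice and adjusts its signs, Part II brings it to signature $(3,19)$, and Part III passes to $K3$ surfaces. The last section serves only for Theorem \ref{Bthm} (c).

\Part{Part I : Lattices with a Salem isometry}

In this part we construct an even unimodular lattice of rank $d+2$ with an isometry $t$ such that ${\rm Ker}\,S(t)$ has the signs required for a $K3$ surface.

\section{Definitions and first properties}\label{basic}

A {\it lattice} $(L,q)$ is a free $\Z$-module of finite rank with a non-degenerate symmetric bilinear form with values in $\Z$. We denote its dual by $L^\sharp$, and put $L_p=L\otimes\Z_p$. It is {\it unimodular} if $L^\sharp=L$, and {\it even} if $q(x,x)\in 2\Z$ for all $x\in L$. A vector $x$ is {\it positive} if $q(x,x)>0$.

Put $\beta=\alpha+\alpha^{-1}$, $\theta=\beta^2-4$, $E_0=\Q(\beta)$ and $E=\Q(\alpha)=E_0(\sqrt\theta)$. Let $z\mapsto\bar z$ be the involution of $E$ with $\bar\alpha=\alpha^{-1}$. The field $E_0$ has $n$ real places. One of them, $w_0$, is the given embedding. The others are the places $w_\delta:\beta\mapsto\delta+\delta^{-1}$. They form a set $\Omega$, and $\theta$ is negative at each of them. Pairing each root of $S$ with its inverse gives
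\begin{equation}\label{signs}
S(1)<0<S(-1).
\end{equation}

\begin{defn}
An {\it $S$-lattice} is an even lattice $(L,q)$ with an isometry $t$ whose characteristic polynomial is divisible by $S$ but not by $S^2$.
\end{defn}

For an $S$-lattice $L$ we have
$$L\otimes\Q=V\oplus W,\qquad V={\rm Ker}\,S(t),\quad W={\rm Im}\,S(t).$$
The sum is orthogonal, because the adjoint of $S(t)$ is $t^{-d}S(t)$. Letting $\alpha$ act as $t$ makes $V$ a one-dimensional $E$-vector space, on which $q(zx,y)=q(x,\bar zy)$.

The space $V\otimes\R$ is the orthogonal sum of the eigenspaces of the self-adjoint map $t+t^{-1}$. These are planes $P_w$, one for each real place $w$ of $E_0$, and
\begin{equation}\label{plane}
2q(x,tx)=w(\beta)\,q(x,x)\qquad\text{for }x\in P_w.
\end{equation}
The plane $P_{w_0}$ has signature $(1,1)$, since an eigenvector of $t$ with eigenvalue $\alpha$ is isotropic. For $w\in\Omega$ the plane $P_w$ is definite. Indeed, it is spanned by $x$ and $tx$ for any $x\neq0$ in it, so by (\ref{plane}) it would be totally isotropic if $x$ were isotropic. Put
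$$\Sigma(L)=\{w\in\Omega \mid P_w\text{ is positive definite}\}.$$
Then
\begin{equation}\label{count}
V\text{ has signature }(2k+1,\,d-2k-1),\qquad\text{where }k=|\Sigma(L)|.
\end{equation}

\begin{defn}
An $S$-lattice $L$ is {\it of type $\delta$} if it is unimodular, $\Sigma(L)=\{w_\delta\}$, and $W$ is negative definite (possibly zero).
\end{defn}

An $S$-lattice of type $\delta$ and rank $22$ thus has signature $(3,19)$. We show in \S\ref{K3} that one exists if and only if $(\alpha,\delta)$ is realizable.

\section{An explicit lattice}

\begin{prop}\label{explicit}
There is a unimodular $S$-lattice $(M,q)$ of signature $(n+1,n+1)$ for which $W$ has an orthogonal basis $v_1,v_{-1}\in M$ with
$$tv_e=ev_e,\qquad q(v_e,v_e)=2e^{n+1}S(e)\qquad(e=\pm1).$$
\end{prop}

\begin{proof}
The Laurent polynomial
$$G=X^{-n-1}(X^2-1)S(X)=X^{n+1}-X^{-n-1}+\sum_{|j|\leqslant n}a_jX^j$$
satisfies $G(X^{-1})=-G(X)$. Hence $X\mapsto X^{-1}$ induces an involution $x\mapsto\bar x$ of the ring $M=\Z[X,X^{-1}]/(G)$. Any $2n+2$ consecutive powers of $X$ form a $\Z$-basis of $M$. Define a linear map $\varphi:M\to\Z$ by
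$$\varphi(X^j)=0\quad\text{for }|j|\leqslant n,\qquad\varphi(X^{n+1})=1.$$
The relation $G=0$ gives $\varphi(X^{-n-1})=1$, so $\varphi(\bar x)=\varphi(x)$ for all $x$. Therefore
$$q(x,y)=\varphi(x\bar y)$$
is a symmetric form. Multiplication by $X$ is an isometry $t$ of $q$, with characteristic polynomial $(X^2-1)S(X)$.

Since $q(X^i,X^j)=\varphi(X^{i-j})$, the Gram matrix of the basis $1,X,\dots,X^{2n+1}$ is
$$\begin{pmatrix}0&B\\ B^{\rm T}&0\end{pmatrix},$$
where $B$ is triangular of size $n+1$ with all diagonal entries $1$. So $M$ is even, unimodular, and of signature $(n+1,n+1)$.

Finally, put $v_e=X^{-n}(X+e)S(X)$. This is $X^{n+1}$ plus a combination of the $X^j$ with $|j|\leqslant n$, so $\varphi(v_e)=1$. In $M$ we have $(X-e)v_e=0$, hence $fv_e=f(e)v_e$ for every Laurent polynomial $f$. Taking $f=\bar v_e$ gives $q(v_e,v_e)=2e^{n+1}S(e)$. The vectors $v_1$ and $v_{-1}$ span $W$, and they are orthogonal because their eigenvalues are $1$ and $-1$.
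\end{proof}

\begin{coro}\label{m}
Let $m\in\{0,1,2\}$ with $m\equiv n\pmod 2$. After replacing $q$ by $-q$ if necessary, exactly $m$ of the vectors $v_1,v_{-1}$ are positive, and then $|\Sigma(M)|=(n-m)/2$.
\end{coro}

\begin{proof}
By (\ref{signs}), the numbers $q(v_e,v_e)$ are both negative if $n$ is even, and have opposite signs if $n$ is odd. This gives the first assertion. Counting positive directions with (\ref{count}), we get $2|\Sigma(M)|+1+m=n+1$.
\end{proof}

\section{Changing signs}

Let $(\ ,\ )_w$ be the Hilbert symbol at a place $w$ of $E_0$. Thus $(\mu,\theta)_w=1$ if and only if $\mu$ is a local norm from $E$ at $w$. For $w\in\Omega$, this symbol is the sign of $\mu$ at $w$. The following is a standard fact of class field theory, valid over any number field (\cite{OM}, 71:19 and 71:19a).

\begin{theo}\label{hilbert}
Let $R$ be a finite set of places of $E_0$, of even cardinality, at each of which $\theta$ is a non-square. Then there exists $\mu\in E_0^\times$ such that $(\mu,\theta)_w=-1$ for $w\in R$, and $(\mu,\theta)_w=1$ for all other places $w$.
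\end{theo}

\begin{prop}\label{twist}
Let $L$ be a unimodular $S$-lattice such that $|\Sigma(L)|$ is odd. For every $\delta$ there is a unimodular $S$-lattice $L'$ with $\Sigma(L')=\{w_\delta\}$ and with the same $(W,q,t)$ as $L$.
\end{prop}

\begin{proof}
The symmetric difference $R$ of $\Sigma(L)$ and $\{w_\delta\}$ has even cardinality. Take $\mu$ as in Theorem \ref{hilbert}. Define a form $q'$ on $V\oplus W$ by keeping the two summands orthogonal and setting
$$q'(x,y)=q(\mu x,y)\ \text{ on }V,\qquad q'=q\ \text{ on }W.$$
It is symmetric and $t$-invariant. On $P_w$ it equals $w(\mu)q$, so $w_\delta$ is the only $w\in\Omega$ for which $(P_w,q')$ is positive definite.

As $\mu$ is a local norm at all finite places, for each prime $p$ there is $z_p\in(E\otimes\Q_p)^\times$ with $\mu z_p\bar z_p=1$. Let $g_p$ act as $z_p$ on $V\otimes\Q_p$ and as the identity on $W\otimes\Q_p$. Then $g_p$ commutes with $t$, and
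$$q'(g_px,g_py)=q(x,y).$$

For almost all $p$, the element $\mu$ is a unit and $E/E_0$ is unramified above $p$; we then choose $z_p$ to be a unit. Also, for almost all $p$, the ring $\Z_p[\alpha]$ is the maximal order of $E\otimes\Q_p$, and $L_p=(L\cap V)_p\oplus(L\cap W)_p$. Hence $g_pL_p=L_p$ for almost all $p$. There is therefore a finitely generated $\Z$-module $L'\subset V\oplus W$ with $L'_p=g_pL_p$ for every $p$ (\cite{OM}, 81:14). It is $t$-stable, and it is even and unimodular for $q'$, because this is so at every prime.
\end{proof}

\Part{Part II : Surgery along isotropic subspaces}

It remains to make $W$ negative definite and the rank equal to $22$. To do this, we add an auxiliary lattice and cancel the positive eigenvectors against eigenvectors of that lattice.

\section{Lattices of signature $(3,19)$}

\begin{lemma}\label{surgery}
Let $L$ be a unimodular $S$-lattice, and let $I\subset W$ be a $t$-stable totally isotropic subspace of dimension $m$. Then $L'=(L\cap I^\perp)/(L\cap I)$ is a unimodular $S$-lattice with the same $(V,q,t)$ as $L$. If $W$ has signature $(r,s)$, then the corresponding space $W'$ has signature $(r-m,s-m)$.
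\end{lemma}

\begin{proof}
The form and the isometry descend to $L'$, and the form remains even. We have $L'\otimes\Q=V\oplus\big((W\cap I^\perp)/I\big)$, which gives the assertions on $V$ and $W'$. A linear form $L'\to\Z$, viewed on the direct summand $L\cap I^\perp$ of $L$, extends to $L$. It is therefore $q(\,\cdot\,,y)$ for some $y\in L$. It vanishes on $L\cap I$, so $y\in L\cap I^\perp$. Thus $L'$ is unimodular.
\end{proof}

Let $N=-E_8$, in the usual coordinates:
$$N=\Big\{x\in\Z^8\cup(\tfrac12+\Z)^8\ \Big|\ \sum x_i\in2\Z\Big\},\qquad q(x,x)=-\sum x_i^2.$$
Changing the signs of the last four coordinates is an isometry $t$ of this even unimodular lattice. On each of its two eigenspaces, the form is minus a sum of four squares. By Lagrange's theorem, {\it each eigenspace of $t$ in $N\otimes\Q$ represents every negative integer}.

\begin{theo}\label{lattice}
If $4\leqslant d\leqslant 20$ and $d\equiv0,4$ or $6\pmod 8$, then for every $\delta$ there is an $S$-lattice of type $\delta$ and rank $22$.
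\end{theo}

\begin{proof}
Put $m=0$, $1$ or $2$ according as $d\equiv4$, $6$ or $0\pmod8$. Then $(n-m)/2$ is an odd integer. By Corollary \ref{m} and Proposition \ref{twist}, there is a unimodular $S$-lattice $M'$ of rank $d+2$ with $\Sigma(M')=\{w_\delta\}$, whose space $W$ has an orthogonal basis of eigenvectors $v_1,v_{-1}$, exactly $m$ of them positive.

The number $h=(20-d+2m)/8$ is an integer $\geqslant0$, and $h\geqslant1$ if $m>0$. Put $L=M'\oplus N^h$. For each $e$ such that $v_e$ is positive, choose $y_e$ in the first copy of $N\otimes\Q$ with
$$ty_e=ey_e,\qquad q(y_e,y_e)=-q(v_e,v_e).$$
The $m$ vectors $v_e+y_e$ are isotropic, mutually orthogonal eigenvectors of $t$. Apply Lemma \ref{surgery} to their span. The space $W$ of $L$ has exactly $m$ positive directions, so the resulting $S$-lattice is of type $\delta$. Its rank is $d+2+8h-2m=22$.
\end{proof}

For degree $22$, we use a hyperbolic plane in place of $N$.

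\begin{prop}\label{22}
If $d=22$ and $|S(1)|$, $|S(-1)|$ are squares, then for every $\delta$ there is an $S$-lattice of type $\delta$ and rank $22$.
\end{prop}

\begin{proof}
Write $S(1)=-a^2$ and $S(-1)=b^2$. The lattice $M$ has $|\Sigma(M)|=5$, $q(v_1,v_1)=-2a^2$ and $q(v_{-1},v_{-1})=2b^2$. Let $M'$ be obtained from it by Proposition \ref{twist}. Let $U$ be the lattice with basis $x,y$ such that $q(x,x)=q(y,y)=0$ and $q(x,y)=1$, and let $t$ exchange $x$ and $y$. Apply Lemma \ref{surgery} to $M'\oplus U$ and the span of the orthogonal isotropic eigenvectors $v_1+a(x+y)$ and $v_{-1}+b(x-y)$. The result has $W'=0$.
\end{proof}

\Part{Part III : From lattices to $K3$ surfaces}

We now turn the lattices of Part II into automorphisms, and prove the theorems of the introduction.

\section{$K3$ surfaces}\label{K3}

Let $(L,q)$ be an even unimodular lattice of signature $(3,19)$, and let $\eta\in L\otimes\CC$ satisfy $q(\eta,\eta)=0$ and $q(\eta,\bar\eta)>0$. The space $H=\{x\in L\otimes\R\mid q(x,\eta)=0\}$ has signature $(1,19)$. Put $\Psi=\{r\in L\cap H\mid q(r,r)=-2\}$. A {\it chamber} is a non-empty set of the form
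$$\{x\in\mathcal C\mid q(x,r)>0\text{ for all }r\in\Psi^+\},$$
where $\mathcal C$ is one of the two components of the set of positive vectors of $H$, and $\Psi=\Psi^+\cup(-\Psi^+)$. We quote the Torelli theorem and the surjectivity of the period map in the following combined form (\cite{Mc2}, Theorem 6.1; see also \cite{H}, Chapters 7 and 8).

\begin{theo}\label{torelli}
Let $f$ be an isometry of $L$ that preserves the line $\CC\eta$ and a chamber. Then there are a $K3$ surface $\mathcal X$, an automorphism $T$ of $\mathcal X$, and an isometry $H^2(\mathcal X,\Z)\simeq L$ that identifies $H^{2,0}(\mathcal X)$ with $\CC\eta$ and $T^*$ with $f$.
\end{theo}

\begin{prop}\label{criterion}
The pair $(\alpha,\delta)$ is realizable if and only if there is an $S$-lattice of type $\delta$ and rank $22$. A surface realizing it is not projective.
\end{prop}

\begin{proof}
Let $L$ be such a lattice, and let $\eta\in V\otimes\CC$ be an eigenvector of $t$ with eigenvalue $\delta$. We have $q(\eta,\eta)=0$ since $\delta^2\neq1$, and $q(\eta,\bar\eta)>0$ since $P_{w_\delta}$ is positive definite. The space $H$ is $t$-stable and contains $W$ and $P_{w_0}$. The intersection $V\cap H$ is a proper $t$-stable $\Q$-subspace of $V$, hence is zero. So $L\cap H=L\cap W$ is negative definite, and $\Psi$ is a finite, possibly empty, root system. Its Weyl group, generated by the reflections $x\mapsto x+q(x,r)r$ for $r\in\Psi$, preserves $L$ and fixes $V$ pointwise.

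Choose $y\in W\otimes\R$ orthogonal to no element of $\Psi$, and put $\Psi^+=\{r\in\Psi\mid q(y,r)>0\}$. The Weyl group is transitive on systems of positive roots, so it contains an element $g$ such that $f=gt$ preserves $\Psi^+$. Note that $f=t$ on $V$.

Let $x\in P_{w_0}$ be positive, and let $\mathcal C$ be the component containing $x$. By (\ref{plane}) we have $q(x,fx)>0$, so $f$ preserves $\mathcal C$. The set defined by $\mathcal C$ and $\Psi^+$ contains $x+\varepsilon y$ for small $\varepsilon>0$; it is therefore a chamber, and $f$ preserves it. Theorem \ref{torelli} gives an automorphism $T$ with $\omega(T)=\delta$. The eigenvalues of $f$ on the definite space $W$ have absolute value $1$, so $\lambda(T)=\alpha$.

Conversely, suppose that $T$ realizes $(\alpha,\delta)$, and take $L=H^2(\mathcal X,\Z)$ and $t=T^*$. Since $\delta$ is an eigenvalue, $S$ divides the characteristic polynomial of $t$. The generalized eigenspace of $\alpha$ is a totally isotropic subspace of $H^{1,1}(\mathcal X,\R)$, which has signature $(1,19)$, so it is a line. Thus $L$ is an $S$-lattice. The plane $P_{w_\delta}$ consists of the real points of $H^{2,0}\oplus H^{0,2}$, hence is positive definite. As $L$ has only three positive directions, (\ref{count}) shows that $L$ is of type $\delta$. By the first paragraph, ${\rm Pic}(\mathcal X)=L\cap H$ is negative definite, so $\mathcal X$ is not projective.
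\end{proof}

\section{Realizable pairs}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Theorem \ref{lattice} and Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bthm} {\rm (a)} and {\rm (b)}]
Proposition \ref{twist} turns an $S$-lattice of type $\delta$ into one of type $\delta'$ and of the same rank, for any other root $\delta'$ of absolute value $1$. With Proposition \ref{criterion}, this proves (a).

In (b), sufficiency follows from Propositions \ref{22} and \ref{criterion}. Necessity is a result of Gross and McMullen (\cite{GM}, Theorem 6.1): if $S$ is the characteristic polynomial of an isometry of an even unimodular lattice, then $|S(1)|$ and $|S(-1)|$ are squares.
\end{proof}

\section{Salem numbers of degree $10$ and $18$}

Let $d=10$ or $18$, and suppose that $\ord_pS(e)$ is odd for some prime $p$ and some $e=\pm1$. Choose the sign of the form on $M$ so that $v_e$ is positive and $q(v_{-e},v_{-e})<0$. Now $|\Sigma(M)|=(n-1)/2$ is even, so an odd number of real signs must change. We compensate for this at $p$.

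Put $K=M\cap v_e^\perp$. This is an $S$-lattice of rank $d+1$, with $W=\Q v_{-e}$ and $\Sigma(K)=\Sigma(M)$. Since $M$ is unimodular and $K$ is primitive, $K^\sharp$ is the orthogonal projection of $M$. Moreover $M/K\simeq\Z$ and $(t-e)M\subset K$. Hence
\begin{equation}\label{cyclic}
K^\sharp/K\text{ is cyclic, and $t$ acts on it as multiplication by }e.
\end{equation}

Put $Y=e(t+t^{-1})$ and $A=\Z_p[Y]\subset{\rm End}(K_p)$. Restriction to $V\otimes\Q_p$ maps $A$ to $E_0\otimes\Q_p$. For $u\in A$ and a place $w$ of $E_0$ above $p$, let $u_w$ be the $w$-component of the image of $u$.

\begin{lemma}\label{unit}
There is a unit $u$ of $A$ that is the identity on $W\otimes\Q_p$ and satisfies $\prod_{w|p}(u_w,\theta)_w=-1$.
\end{lemma}

\begin{proof}
The map $x\mapsto x^2+x$ of ${\bf F}_p$ is not injective, so there is $c\in\Z$ such that $X^2+X-c$ is irreducible modulo $p$. Then $c$ and $D=1+4c$ are prime to $p$, and $\Q_p(\sqrt D)$ is the unramified quadratic extension of $\Q_p$. Writing ${\rm N}_w$ for the norm from $(E_0)_w$ to $\Q_p$, we have
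$$(D,z)_w=(D,{\rm N}_wz)_p=(-1)^{\ord_p{\rm N}_wz}.$$

The finite $\Z_p$-algebra $A$ is a product of local rings. Set $u=1+c(Y+2)$ in the factors where $Y-2$ is not a unit, and $u=1$ in the others. In the former, $u$ is congruent to $D$ modulo the maximal ideal; so $u$ is a unit. It is the identity on $W\otimes\Q_p$, where $Y=-2$.

Put $\gamma=e\beta$, so that $\theta=\gamma^2-4$ and ${\rm N}_{E_0/\Q}(2-\gamma)=S(e)$. It is enough to show that for every $w$ above $p$,
$$(u_w,\theta)_w=(-1)^{\ord_p{\rm N}_w(\gamma-2)}.$$
If $\gamma-2$ is a unit at $w$, then $u_w=1$ and both sides are $1$. Otherwise $u_w=1+c(\gamma+2)$, and $u_w+c(2-\gamma)=D$. The identities $(a,1-a)=1$ and $(a,b)=(a+b,-ab)$ give
$$\big(u_w,-c(\gamma+2)\big)_w=1,\qquad\big(u_w,c(2-\gamma)\big)_w=\big(D,u_wc(\gamma-2)\big)_w.$$
Multiplying these yields the claim, because $u_wc$ is a unit.
\end{proof}

We also need a case of Nikulin's embedding theorem (\cite{N}, Corollary 1.12.3): {\it an even lattice $K'$ of signature $(3,s)$ embeds primitively in an even unimodular lattice of signature $(3,19)$ if $K'^\sharp/K'$ is generated by fewer than $19-s$ elements.}

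\begin{proof}[Proof of Theorem \ref{Bthm} {\rm (c)}]
Take $u$ as in Lemma \ref{unit}. The form $q_u(x,y)=q(ux,y)$ on $K_p$ is symmetric and $t$-invariant, and it has the same dual lattice as $q$. It is even, because $u$ is a $\Z_p$-linear combination of $1$ and the $t^j+t^{-j}$, and $q((t^j+t^{-j})x,x)=2q(t^jx,x)$.

Let $R$ consist of the places $w|p$ with $(u_w,\theta)_w=-1$, together with the symmetric difference of $\Sigma(K)$ and $\{w_\delta\}$. Both sets have odd cardinality, so Theorem \ref{hilbert} gives an element $\mu$. For $w|p$, the quotient $u_w/\mu$ is a local norm.

Carry out the construction in the proof of Proposition \ref{twist} with $K$ and this $\mu$, making one change: at the prime $p$, choose $z_p$ so that $\mu z_p\bar z_p=(u_w)_{w|p}$. We obtain a $t$-stable lattice $(K',q')$, which is $t$-equivariantly isometric to $(K_p,q_u)$ at $p$, and to $(K_\ell,q)$ at every prime $\ell\neq p$. So $K'$ is even and satisfies (\ref{cyclic}). It has $\Sigma(K')=\{w_\delta\}$ and signature $(3,d-2)$.

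Since $19-(d-2)\geqslant3$, Nikulin's theorem embeds $K'$ in an even unimodular lattice $L$ of signature $(3,19)$. Extend $t$ to $L\otimes\Q$ by letting it act as $e$ on the orthogonal complement of $K'$. Then
$$(t-e)L\subset(t-e)K'^\sharp\subset K'\subset L,$$
so $t$ is an isometry of $L$. This makes $L$ an $S$-lattice of type $\delta$ and rank $22$, and Proposition \ref{criterion} applies.
\end{proof}

\end{document}
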